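# The sharp stability time of a stably stratified fluid at rest in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the linearly stratified rest state of the inviscid Boussinesq system on $\mathbb R^3$ is stable in Sobolev spaces. For perturbations of size $\varepsilon$ with potential vorticity of size $\delta\le\varepsilon$, the stability time is of order $\min\{\varepsilon^{-4/3},\delta^{-1}\}$. We prove both the lower and the upper bound. This answers, for Sobolev data, a question of Jurja and Widmayer. The same construction shows that the known stability times $\varepsilon^{-4/3}$ and $\varepsilon^{-2}$ in two dimensions are optimal.

## 1. Introduction

Write $x=(x_h,z)\in\mathbb R^d$, with $d=3$ unless stated otherwise. A perturbation $U=(u,b)$ of the rest state with buoyancy $z$ solves
$$
\partial_tu+u\cdot\nabla u+\nabla p=be_z,\qquad \partial_tb+u\cdot\nabla b=-u_z,\qquad \operatorname{div}u=0. \tag{1}
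$$
Subscripts $h,z,r$ denote components. The flow transports the total buoyancy and Ertel's potential vorticity,
$$
B=z+b,\qquad q=\omega\cdot\nabla B=\omega_z+\omega\cdot\nabla b,\qquad \omega=\operatorname{curl}u .
$$
The energy method shows that data of size $\varepsilon$ stay of size $\varepsilon$ for a time of order $\varepsilon^{-1}$.

### Previous results

In two dimensions all linear modes disperse. Elgindi and Widmayer [EW] reached the time $\varepsilon^{-4/3}$ for localized data. Jurja and Ko [JK] reached it for all data in $H^s$, $s>3$. Jurja and Widmayer [JW] reached $\varepsilon^{-2}$ for a class of localized data. Del Zotto, Melzi and Xiang [DMX] proved similar lower bounds for a rotating model in two space variables, assuming small potential vorticity.

In three dimensions there is also a non-dispersive vortical mode. Dispersive estimates for the other modes are due to Lee and Takada [LT] and Widmayer [Wi]. The strongly stratified limit was identified in [Wi, Ta]. After rescaling, Takada's theorem [Ta] says that the lifespan $T^*$ of the datum $\varepsilon V_0$, with $V_0$ fixed, satisfies $\varepsilon T^*\to\infty$. Jurja and Widmayer state that on $\mathbb R^3$ "stability beyond the basic $O(\varepsilon^{-1})$ timescale remains an open problem" [JW, §1, comment (5)]. They also ask whether, and how, planar solutions leave the perturbative regime after the time $\varepsilon^{-2}$ [JW, §1, comment (6)].

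Known instability results concern plane waves, which have infinite energy [BMP, BFM], or ill-posedness at critical regularity [BMZ]. To my knowledge, no upper bound on the stability time was known in the well-posedness range.

### Results

We measure $q$ on the vertical columns $\mathcal C_n=(n+[0,1]^2)\times\mathbb R$:
$$
\|q\|_Y=\Big(\sum_{n\in\mathbb Z^2}\|q\|_{W^{1,\infty}(\mathcal C_n)}^{3/2}\Big)^{2/3}.
$$
Let $T_K(\varepsilon,\delta)$ be the supremum of the times $T$ with the following property: every datum with $\|U_0\|_{H^s}\le\varepsilon$ and $\|q_0\|_Y\le\delta$ has a solution on $[0,T]$ satisfying $\|U(t)\|_{H^s}\le K\varepsilon$.

**Theorem 1.** *Let $s>11/4$. There are $\varepsilon_0,c,C>0$ such that, for $0<\varepsilon\le\varepsilon_0$, $0\le\delta\le\varepsilon$ and $2\le K\le\varepsilon^{-2}$,*
$$
c\min\{\varepsilon^{-4/3},\delta^{-1}\}\le T_K(\varepsilon,\delta)\le C\min\{\varepsilon^{-4/3}(\log K)^{5/3},\ \delta^{-1}\log K\}.
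$$

Thus stability extends beyond $\varepsilon^{-1}$ exactly when $\delta\ll\varepsilon$. No symmetry is assumed. For example, $q_0=0$ whenever $u_0$ is the Leray projection of $g\nabla B_0$, with $g$ and $b_0$ arbitrary. Taking $K=\varepsilon^{-2}$ shows that the rest state is Lyapunov unstable in $H^s$, even among flows with $q=0$.

For general data, extra derivatives and localization gain at most a logarithm.

**Theorem 2.** *For each integer $N\ge1$ there are $\varepsilon_0,c,C>0$ with the following property. For $\varepsilon\le\varepsilon_0$ and $K\ge1/\varepsilon$, there are a datum $U_0\in C_c^\infty(\{|x|<2\})$ with $\|U_0\|_{C^N}\le\varepsilon$ and a time $T\le C\varepsilon^{-1}\log K$ such that either the solution blows up by time $T$, or*
$$
\|\omega(T)\|_{H^1}\ge K\qquad\text{and}\qquad\|\omega(T)\|_{L^\infty}\ge c\,\varepsilon\log K .
$$

Since $K$ is arbitrary, $\|\nabla U\|_{L^\infty}$ can become arbitrarily large in either case.

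For $d=2$, let $\|U\|_{(N)}$ be the supremum of $\langle\xi\rangle^5|\Gamma_1\cdots\Gamma_j\widehat U(\xi)|$ over $\xi$, $j\le N$ and $\Gamma_i\in\{\xi_h\partial_{\xi_h},\xi_z\partial_{\xi_h},\xi_z\partial_{\xi_z}\}$.

**Theorem 3.** *Let $d=2$ and $s>2$. Let $\varepsilon$ be small and $2\le K\le\varepsilon^{-2}$.*

*(a) There is a smooth solution with $\|U_0\|_{H^s}\le\varepsilon$ and $\|U(T)\|_{H^s}>K\varepsilon$ at some $T\le C\varepsilon^{-4/3}(\log K)^{5/3}$.*

*(b) If $s>N+5$, one can also require $\|U_0\|_{(N)}\le\varepsilon$, with $T\le C\varepsilon^{-2}(\log K)^3$.*

Part (a) shows that the stability time of [JK] is optimal. The norm in (b) dominates the localization norms of [JW] (see §6), so their stability time is optimal for their class of data. All our upper bounds concern loss of smallness. We do not claim that blow-up occurs.

### Method

The lower bound uses the key idea of [JK]: bootstrap the energy together with an $L^1_tL^\infty_x$ norm, and estimate the latter by inhomogeneous Strichartz inequalities. We control the vortical mode through $q$, as [DMX] do in their model. We lower the required regularity by frequency-dependent time intervals, as in [BC, KT].

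For the upper bounds we build a background flow that saturates each main term of the bootstrap, and add a short wave that it amplifies. One background is a steady, centrifugally unstable vortex. The other is the Knapp example for the Strichartz estimate, which drives a parametric subharmonic instability [Mi, Dr]. We use geometric optics [FV, LH], high-frequency perturbations in the spirit of [BL], and high-order approximate solutions as in [Gr].

## 2. Preliminaries

The linear terms in (1) are skew-adjoint in every $H^s$, so the standard Euler theory [KP] applies. For $s>d/2+1$ there is a unique maximal solution in $C([0,T^*);H^s)$. For $s'\ge s$ it satisfies
$$
\|U(t)\|_{H^{s'}}\le\|U_0\|_{H^{s'}}\exp\Big(C_{s'}\int_0^t\|\nabla U\|_\infty\Big). \tag{2}
$$
If $T^*<\infty$, the integral diverges as $t\to T^*$.

Suppose $V=(v,V_b)$, with $\operatorname{div}v=0$, solves (1) up to an error $R$. Subtracting the equations and pairing with $U-V$ gives
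$$
\frac d{dt}\|U-V\|_2\le\big(\|\operatorname{sym}\nabla v\|_\infty+\|\nabla V_b\|_\infty\big)\|U-V\|_2+\|R\|_2, \tag{3}
$$
where matrices carry the operator norm.

Let $\mathbb P$ be the Leray projection, acting on the velocity components. Then (1) reads
$$
\partial_tU=\mathcal AU-\mathbb P(u\cdot\nabla U),\qquad \mathcal AU=\mathbb P(be_z,-u_z).
$$
Put $\Lambda(\xi)=|\xi_h|/|\xi|$ and $e(\xi)=\mathbb P(\xi)e_z/\Lambda$, a unit vector. The symbol of $\mathcal A$ maps $(\alpha e,\beta)$ to $\Lambda(\beta e,-\alpha)$. It annihilates horizontal velocities orthogonal to $\xi_h$. Hence $\mathbb P=\Pi_0+\Pi_++\Pi_-$, where the $\Pi$'s are orthogonal projections given by Fourier multipliers, and
$$
\mathcal A\Pi_\pm=\pm i\Lambda\Pi_\pm,\qquad \Pi_0U=(\nabla_h^\perp\Delta_h^{-1}\omega_z,0,0).
$$

We use cylindrical coordinates $(r,\phi,z)$. When $d=2$ we set $r=x_h$, and regard fields as three-dimensional fields independent of the second horizontal variable.

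## 3. The lower bound in Theorem 1

The first lemma is known [LT]. We include a short proof.

**Lemma 4.** *If $\widehat f$ is supported in $\{|\xi|\le\lambda\}$, then $\|e^{\pm it\Lambda}f\|_{L^4_tL^\infty_x}\lesssim\lambda^{3/2}\|f\|_2$.*

*Proof.* Let $\psi\in C_c^\infty(0,\infty)$ be real. In spherical coordinates, the kernel of $e^{it\Lambda}\psi(|D|)^2$ is a constant times
$$
\int_0^{2\pi}\!\!\int_{-\pi/2}^{\pi/2}e^{it\cos\vartheta}\,\Psi(x\cdot\nu)\cos\vartheta\,d\vartheta\,d\phi,\qquad \Psi(\tau)=\int e^{i\varrho\tau}\psi(\varrho)^2\varrho^2d\varrho,
$$
where $\nu=(\cos\vartheta\cos\phi,\cos\vartheta\sin\phi,\sin\vartheta)$. The function $\vartheta\mapsto x\cdot\nu$ has at most two intervals of monotonicity, and $\Psi$ is Schwartz. So the amplitude is bounded and of bounded variation in $\vartheta$, uniformly in $x$ and $\phi$.

By van der Corput's lemma the kernel is $O(|t|^{-1/2})$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality give the estimate for $|\xi|\sim1$. Now rescale and sum the dyadic pieces. ∎

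**Lemma 5.** *For $s>5/2$ there is $\theta\in(0,1)$ such that*
$$
\|\Pi_0U\|_{W^{1,\infty}}\lesssim\|q\|_Y+\|U\|_{H^s}^{1+\theta}\|\nabla U\|_\infty^{1-\theta}.
$$

*Proof.* Write $\omega_z=q-g$ with $g=\omega\cdot\nabla b$. Then
$$
\|g\|_1\lesssim\|U\|_{H^s}^2,\qquad \|g\|_{H^{s-1}}\lesssim\|U\|_{H^s}\|\nabla U\|_\infty .
$$
On almost every horizontal plane, $q$ and $g$ lie in $L^{3/2}$. So the horizontal velocity of $\Pi_0U$ is $\mathcal K*_hq-\mathcal K*_hg$, where $\mathcal K=x_h^\perp/(2\pi|x_h|^2)$ and the convolution is horizontal.

The integrals of $|\mathcal K(x_h-\cdot)|$ over the unit squares form a sequence bounded in $\ell^3(\mathbb Z^2)$, uniformly in $x_h$. Hölder's inequality gives $\|\mathcal K*_hq\|_{W^{1,\infty}}\lesssim\|q\|_Y$. It also gives
$$
\|\mathcal K*_hg\|_{W^{1,\infty}}\lesssim\int\frac{\langle\xi\rangle}{|\xi_h|}|\widehat g|\,d\xi\lesssim\|g\|_1^\theta\,\|g\|_{H^{s-1}}^{1-\theta}\,\Big\|\frac{\langle\xi\rangle^{1-(s-1)(1-\theta)}}{|\xi_h|}\Big\|_{L^{2/(1+\theta)}}.
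$$
The last norm is finite for small $\theta>0$, since $2/(1+\theta)<2$ and $2(s-1)>3$. ∎

Now let $\|U_0\|_{H^s}\le\varepsilon\le1$ and $\|q_0\|_Y\le\delta$. Put $\mathcal I(T)=\int_0^T\|U\|_{W^{1,\infty}}dt$. Fix $c_0\in(0,1]$ with $e^{C_sc_0}\le2$, and assume $\mathcal I(T)\le c_0$. By (2), $\|U\|_{H^s}\le2\varepsilon$ on $[0,T]$.

*The vortical part.* On $[0,T]$ the flow moves points by at most $1$ and is uniformly bi-Lipschitz. Since $q$ is transported, $\|q(t)\|_Y\lesssim\delta$. Lemma 5 and Hölder's inequality in time give
$$
\|\Pi_0U\|_{L^1_TW^{1,\infty}}\lesssim\delta T+\varepsilon^{1+\theta}T^\theta .
$$

*The wave part.* Let $P_\lambda$, $\lambda=1,2,4,\dots$, be inhomogeneous Littlewood–Paley projections. Split $[0,T]$ into at most $2\lambda$ intervals $I$ with $|I|\le T/\lambda$ and $\int_I\|U\|_\infty\le1/\lambda$. We have
$$
\|u\cdot\nabla U\|_{H^{s-1}}\lesssim\|u\otimes U\|_{H^s}\lesssim\varepsilon\|U\|_\infty .
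$$
Duhamel's formula on $I$, Minkowski's inequality and Lemma 4 therefore give
$$
\|P_\lambda\Pi_\pm U\|_{L^4_IL^\infty}\lesssim\lambda^{3/2-s}\varepsilon\Big(1+\lambda\int_I\|U\|_\infty\Big)\lesssim\lambda^{3/2-s}\varepsilon .
$$
Apply Hölder's inequality on each $I$, sum over $I$, and use Bernstein's inequality:
$$
\|P_\lambda\Pi_\pm U\|_{L^1_TW^{1,\infty}}\lesssim\lambda^2(T/\lambda)^{3/4}\lambda^{3/2-s}\varepsilon=\lambda^{11/4-s}\varepsilon T^{3/4}.
$$
This is summable in $\lambda$.

Altogether,
$$
\mathcal I(T)\lesssim\varepsilon T^{3/4}+\delta T+\varepsilon^{1+\theta}T^\theta .
$$
If $T\le c\min\{\varepsilon^{-4/3},\delta^{-1}\}$, the right side is at most $c^{3/4}+c+c^\theta$. For small $c$ this gives $\mathcal I(T)\le c_0/2$. Continuity and the continuation criterion prove the lower bound. ∎

## 4. Short waves

Let $\bar U\in C([0,T];H^\infty)$ be a solution, axisymmetric if $d=3$. Let $x(t)$ be a particle trajectory, off the axis if $d=3$. Put $J_{ij}=\partial_j\bar u_i(t,x(t))$. Along the trajectory consider the system
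$$
\dot\xi=-J^T\xi,\qquad \dot A=-JA+\beta e_z+\mu\xi,\qquad \dot\beta=-A\cdot\nabla\bar B, \tag{4}
$$
where $\mu=(2JA\cdot\xi-\beta\xi_z)/|\xi|^2$. It preserves $A\cdot\xi$. Take a solution with $A\cdot\xi=0$, $(A,\beta)\ne0$ and $0\ne\xi(0)\in\operatorname{span}(e_r,e_z)$. Define its *gain* by
$$
G=\frac{|\xi(T)|^s\,|(A,\beta)(T)|}{|\xi(0)|^s\,|(A,\beta)(0)|}.
$$

**Lemma 6.** *Let $s>d/2+1$, $\eta>0$ and $S_0=\xi_r(0)r+\xi_z(0)z$. There are divergence-free perturbations*
$$
W_0^\lambda=\lambda^{-s}\big(w_0\cos\lambda S_0+\lambda^{-1}w_1\sin\lambda S_0\big),\qquad w_0,w_1\in C_c^\infty,
$$
*with $\|W_0^\lambda\|_{H^s}\to\eta$ as $\lambda\to\infty$, such that the solution $U^\lambda$ with datum $\bar U(0)+W_0^\lambda$ exists on $[0,T]$ for large $\lambda$, and*
$$
\liminf_{\lambda\to\infty}\|U^\lambda(T)\|_{H^s}\ge G\eta/2 .
$$
*If $d=3$, then $W_0^\lambda$ is axisymmetric and supported off the axis. It has no swirl if $A(0)\cdot e_\phi=0$.*

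*Proof.* Constants here may depend on everything except $\lambda$. Extend $(A,\beta)(0)$ with constant cylindrical components, and multiply it by a bump function $\chi(r,z)$ centred at $x(0)$. Let $S$ be $S_0$ transported by $\bar u$. Then $\xi=\nabla S$ solves the first equation of (4). Solve the other two along every trajectory starting in $\operatorname{supp}\chi$. If this support is small, the gain on each of them is at least $G/2$. Set
$$
W^\lambda=\Big(\lambda^{-s-1}\operatorname{curl}\Big(\frac{A\times\xi}{|\xi|^2}\sin\lambda S\Big),\ \lambda^{-s}\beta\cos\lambda S\Big).
$$
Its leading term is $\lambda^{-s}(A,\beta)\cos\lambda S$.

Insert $\bar U+W^\lambda$ in (1), with pressure $\bar p-\lambda^{-s-1}\mu\sin\lambda S$. Since $S$ is transported, (4) cancels all terms linear in $W^\lambda$ up to $O(\lambda^{-s-1})$. The quadratic terms are $O(\lambda^{1-2s})$, which is smaller because $s>2$. The error has support in a fixed compact set. By (3), $E=U^\lambda-\bar U-W^\lambda$ satisfies $\|E\|_2\lesssim\lambda^{-s-1}$.

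As long as $\|\nabla(U^\lambda-\bar U)\|_\infty\le1$, (2) gives $\|E\|_{H^{s+1}}\lesssim\lambda$. By interpolation, $\|E\|_{H^s}\lesssim\lambda^{-1/(s+1)}$. Hence $\|\nabla(U^\lambda-\bar U)\|_\infty\to0$. So for large $\lambda$ the solution exists, and these bounds hold, on all of $[0,T]$.

For $w\in C_c^\infty$ with $\nabla S\neq0$ on its support, we have the standard expansion $\langle D\rangle^s(we^{i\lambda S})=\lambda^s|\nabla S|^swe^{i\lambda S}+O_{L^2}(\lambda^{s-1})$. It yields
$$
\|W^\lambda(t)\|_{H^s}^2\to\frac12\int|\xi|^{2s}|(A,\beta)|^2(t,x)\,dx .
$$
Normalize $\chi$ so that this limit is $\eta^2$ at $t=0$. The flow preserves volume, so the limit is at least $(G\eta/2)^2$ at $t=T$. Finally, $W^\lambda(T)\rightharpoonup0$ in $H^s$, so it is asymptotically orthogonal to $\bar U(T)$. ∎

## 5. Instability driven by a vortex

Choose a smooth radial function $\Omega=\Omega(|x|)$, constant near $0$ and vanishing for $|x|\ge3/2$, such that
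$$
\Omega(1)=1,\qquad \Omega'(1)=-4,\qquad |\varrho\,\Omega'(\varrho)|\le4\ \text{ for all }\varrho .
$$
This is possible because $4\log(3/2)>1$. For $0<\sigma\le1$ put
$$
\bar u=\sigma\Omega\,e_z\times x,\qquad \bar b=\sigma^2z\,\Omega^2,\qquad \nabla\bar p=\sigma^2\Omega^2x .
$$
This is a compactly supported steady solution of (1). Indeed, $\bar u\cdot\nabla\bar u=-\sigma^2\Omega^2re_r$ and $\bar u\cdot\nabla\bar b=\bar u_z=0$. For any vector $v$,
$$
v\cdot\nabla\bar u=\sigma\Omega\,e_z\times v+\sigma r(v\cdot\nabla\Omega)e_\phi,\qquad\text{so}\qquad\|\operatorname{sym}\nabla\bar u\|_\infty\le2\sigma. \tag{5}
$$
For an axisymmetric field $v$ we have $\bar u\cdot\nabla v=\sigma\Omega\,e_z\times v$. Hence
$$
2\sigma v+\bar u\cdot\nabla v+v\cdot\nabla\bar u=\sigma\big(2v+2\Omega\,e_z\times v+r(v\cdot\nabla\Omega)e_\phi\big). \tag{6}
$$
On the circle $\{r=1,z=0\}$, both the right side of (6) and $v\cdot\nabla\bar B$ vanish for $v=e_r+e_\phi$.

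### The bound $T_K\le C\delta^{-1}\log K$

By the last observation, (4) has the solution
$$
\xi=e_z,\qquad A=e^{2\sigma t}(e_r+e_\phi),\qquad \beta=0
$$
along this circle. Its gain is $e^{2\sigma T}$.

For $\delta>0$, take $\sigma=c\delta$ with $c$ so small that $\|\bar U\|_{H^s}+\|\bar q\|_Y\le\delta/2$. Apply Lemma 6 with $\eta=\varepsilon/4$ and $e^{2\sigma T}=16K$. The perturbations tend to $0$ in $C^2$ and have fixed compact support. So the potential vorticity of the datum tends to $\bar q$ in $Y$. For large $\lambda$ the datum is admissible in the definition of $T_K$, and $\|U^\lambda(T)\|_{H^s}>K\varepsilon$. ∎

### Proof of Theorem 2

We chose $\Omega$ so that the growth rate $2\sigma$ equals the bound in (5). This makes (3) essentially sharp, which allows a far smaller initial perturbation.

Take $\sigma=c_N\varepsilon$ with $\|\bar U\|_{C^N}\le\varepsilon/2$, and let $\lambda=K^9$. Fix $0\ne\chi\in C_c^\infty(\mathbb R^2)$ and put
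$$
\chi_\lambda=\chi\big(\lambda^{1/2}(r-1),\lambda^{1/2}z\big),\quad \psi=\chi_\lambda\sin(\lambda z)e_\phi,\quad \varphi=\chi_\lambda\cos(\lambda z)e_\phi-\lambda^{-1}\operatorname{curl}\psi .
$$
The field $\varphi$ is axisymmetric and divergence-free. Its support has measure $O(\lambda^{-1})$ and lies within $O(\lambda^{-1/2})$ of the circle. Moreover,
$$
\varphi=\chi_\lambda\cos(\lambda z)(e_r+e_\phi)+O(\lambda^{-1/2}),\qquad \nabla_h\varphi=O(\lambda^{1/2}),\qquad \partial_z\varphi=O(\lambda).
$$
Hence $\varphi\cdot\nabla\varphi=O(\lambda^{1/2})$. Also, $\varphi\cdot\nabla\bar B$ and the expression (6) with $v=\varphi$ are $O(\lambda^{-1/2})$.

Let $y(t)=\lambda^{-N-1}e^{2\sigma t}$, $V=\bar U+(y\varphi,0)$ and $U_0=V(0)$. Then $\|U_0\|_{C^N}\le\varepsilon$ for small $\varepsilon$. With a small constant $c_1$, define $T$ by
$$
\lambda y(T)=M:=c_1\sigma\log\lambda .
$$
Then $0<T\lesssim\sigma^{-1}\log\lambda\lesssim\varepsilon^{-1}\log K$. On $[0,T]$, the field $V$ solves (1) with an error satisfying $\|R\|_2\lesssim(1+M)\lambda^{-1}y(t)$.

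Suppose $U$ exists on $[0,T]$. By (5), the rate in (3) is at most $2\sigma+C\sigma^2+C\lambda y$. Gronwall's inequality gives
$$
\|(U-V)(T)\|_2\lesssim T(1+M)\,e^{C\sigma^2T+CM/\sigma}\,\lambda^{-1}y(T).
$$
For small $c_1$ and $\varepsilon$ the exponential is at most $\lambda^{1/8}$. Since $\sigma^{-1}\lesssim\lambda^{1/9}$, also $T(1+M)\le\lambda^{1/8}$. Thus $\|(U-V)(T)\|_2\lesssim\lambda^{-3/4}y(T)$.

Now $\operatorname{curl}\psi$ is orthogonal to $e_\phi$, and $\|\operatorname{curl}\psi\|_2\sim\lambda^{1/2}$. Therefore
$$
\Big|\int\omega(T)\cdot\psi\Big|=\Big|\int u(T)\cdot\operatorname{curl}\psi\Big|\ge(c-C\lambda^{-1/4})\,y(T)\gtrsim M/\lambda .
$$
We have $\|\psi\|_1\lesssim\lambda^{-1}$. We also have $\|\psi\|_{H^{-1}}\lesssim\lambda^{-3/2}$, by the identity
$$
\chi_\lambda\sin\lambda z=\partial_z\big(\lambda^{-2}\partial_z\chi_\lambda\sin\lambda z-\lambda^{-1}\chi_\lambda\cos\lambda z\big)-\lambda^{-2}\partial_z^2\chi_\lambda\sin\lambda z .
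$$
Hence $\|\omega(T)\|_\infty\gtrsim M\gtrsim\varepsilon\log K$ and $\|\omega(T)\|_{H^1}\gtrsim M\lambda^{1/2}\gtrsim K^{7/2}$. The latter exceeds $K$ for small $\varepsilon$. ∎

## 6. Instability driven by an internal wave

Here $d\in\{2,3\}$. Fix a real radial function $f(x_h)$ with $\widehat f\in C_c^\infty(\{1<|\xi_h|<2\})$, normalized so that $\partial_rf(r_0)=1$ for some $r_0>0$. Fix a real even function $h$ with $\widehat h\in C_c^\infty(-1,1)$ and $h(0)=1$. Given parameters $a,\ell,\kappa$, put
$$
T=\frac\ell a,\quad L=\frac{\ell}{\sqrt{\kappa a}},\quad F=af(x_h)h(z/L),\quad \bar u_0=Fe_z-\nabla_h\Delta_h^{-1}\partial_zF .
$$
The field $\bar u_0$ is Schwartz and divergence-free. If $d=3$, it is axisymmetric without swirl.

**Proposition 7.** *Let $s>d/2+1$. There are $\kappa,a_0\in(0,1)$ such that the following holds for $a\le a_0$ and $1\le\ell\le60\log(1/a)$. The solution $\bar U$ with datum $(\bar u_0,0)$ lies in $C([0,T];H^\infty)$. Moreover, (4) has a solution as in §4, with $\xi,A\in\operatorname{span}(e_r,e_z)$ and gain $G\ge\frac12e^{\ell/5}$.*

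*Proof.* Implicit constants are independent of $a$, $\ell$ and $\kappa$. We take $a$ small depending on $\kappa$. Put $\rho=\sqrt{\kappa a}=aT/L$. Then
$$
a\le L^{-1}\le\rho\le\kappa,\qquad T/L^2\le\kappa,\qquad a^{2/3}\le\rho,\qquad \rho\log L\le a^{1/3}. \tag{7}
$$

**Step 1: the background flow.** The linear solution is
$$
U^1=\big(\cos(t\Lambda)\bar u_0,\ -\Lambda^{-1}\sin(t\Lambda)F\big).
$$
For $n\ge2$ define $U^n$ by
$$
\partial_tU^n=\mathcal AU^n-\sum_{j+k=n}\mathbb P(u^j\cdot\nabla U^k),\qquad U^n(0)=0 .
$$
Its Fourier support lies in $Q_n=\{|\xi_h|\le2n,\ |\xi_z|\le n/L\}$. For $V$ with Fourier support in $Q_n$, put $\|V\|_*=L^{-1}\|\widehat V\|_\infty$. With constants depending on $n$ and $k$,
$$
\|\widehat V\|_1+\|V\|_{W^{k,\infty}}\lesssim\|V\|_*,\quad \|V\|_{H^k}\lesssim L^{1/2}\|V\|_*,\quad \|\partial_zV\|_*\lesssim L^{-1}\|V\|_* .
$$

If $d=3$, each $U^n$ is axisymmetric without swirl. So in both dimensions $\widehat{u^n_h}$ is parallel to $\xi_h$. Incompressibility then gives $|\widehat{u^n_h}|=|\xi_z||\xi|^{-1}|\widehat{u^n}|$. Since $\int_{Q_n}|\xi_z||\xi|^{-1}d\xi\lesssim L^{-2}\log L$, we get
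$$
\|\nabla u_h^n\|_*\lesssim L^{-1}\|U^n\|_*,\qquad \|\widehat{u_h^n}\|_1\lesssim L^{-1}\log L\,\|U^n\|_* . \tag{8}
$$
For $n=1$ the logarithm is absent, since $|\xi_h|\ge1$ on the Fourier support. Writing $u\cdot\nabla=u_h\cdot\nabla_h+u_z\partial_z$, we obtain
$$
\|u^j\cdot\nabla U^k\|_*\lesssim L^{-1}\log L\,\|U^j\|_*\|U^k\|_*,
$$
again without the logarithm if $j=1$. The symbol of $e^{t\mathcal A}\mathbb P$ has norm at most $1$. Induction and (7) give, on $[0,T]$,
$$
\|U^n\|_*\lesssim a(\rho\log L)^{n-1}\le a^{1+(n-1)/3},\qquad \|U^2\|_*\lesssim a\rho .
$$
In particular, $\|U^n\|_*\lesssim a\rho$ for all $n\ge2$.

The sum $V=\sum_{n\le m}U^n$ solves (1) with an error $R$ satisfying $T\|R\|_{H^3}\le C_ma^{m/3}$. For small $a$ we have $\|V\|_{W^{4,\infty}}\le C_1a$, with $C_1$ independent of $m$. The difference $E=\bar U-V$ obeys the usual energy inequality
$$
\frac d{dt}\|E\|_{H^3}\le C\big(\|V\|_{W^{4,\infty}}+\|E\|_{H^3}\big)\|E\|_{H^3}+\|R\|_{H^3}.
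$$
As long as $\|E\|_{H^3}\le a$, this gives
$$
\|E\|_{H^3}\le C_ma^{m/3}e^{C_2\ell}\le C_ma^{m/3-60C_2},
$$
with $C_2$ independent of $m$ and $\kappa$. Fix $m\ge180C_2+15$. Then for small $a$ the solution $\bar U$ exists on $[0,T]$, and $\|E\|_{H^3}\le a^4$. By (2) it lies in $H^\infty$.

On the Fourier support of $F$ we have $|\Lambda-1|\le L^{-2}$, so $t|\Lambda-1|\le\kappa$. Combining this with (7), (8) and the bounds on $U^n$ and $E$, we obtain on $[0,T]$
$$
\|\bar u_z-F\cos t\|_{W^{1,\infty}}+\|\bar b+F\sin t\|_{W^{1,\infty}}\lesssim\kappa a, \tag{9}
$$
$$
\|\bar u_h\|_{W^{1,\infty}}+\|\partial_z\bar u_z\|_\infty\lesssim a/L,\qquad \|\partial_z\bar u_h\|_\infty\lesssim a/L^2, \tag{10}
$$
$$
\|\nabla(\bar u_h-u_h^1)\|_\infty\lesssim a\rho/L,\qquad \|\nabla^2u_h^1\|_\infty\lesssim a/L. \tag{11}
$$

**Step 2: the wave vector.** The resonance we shall use has width of order $a$. So we must determine $\xi(t)$ to within $O(\kappa a)$ on all of $[0,T]$.

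Let $x(t)$ start at a point $x_0$ with $(r,z)=(r_0,0)$. It stays in one vertical plane, which is invariant under $J$ and $J^T$. We write vectors in this plane in $(r,z)$ components.

By (10), $|r(t)-r_0|\lesssim aT/L=\rho$. Conservation of $\bar B$ gives $z(t)=-\bar b(t,x(t))=O(a)$. Thus $|x(t)-x_0|\lesssim\rho$. Since $\nabla F(x_0)=ae_r$ and $|\nabla^2F|\lesssim a$, (9) and (10) give
$$
J=\begin{pmatrix}0&0\\ a\cos t&0\end{pmatrix}+O(\kappa a),\qquad \mathbf n:=\nabla\bar B(t,x(t))=(-a\sin t,\,1)+O(\kappa a). \tag{12}
$$
Because $\bar B$ is transported, $\mathbf n$ solves $\dot\xi=-J^T\xi$. Let $\zeta$ be the solution with $\zeta(0)=(1,0)$:
$$
\dot\zeta_r=-\partial_r\bar u_r\,\zeta_r-\partial_r\bar u_z\,\zeta_z,\qquad \dot\zeta_z=-\partial_z\bar u_r\,\zeta_r-\partial_z\bar u_z\,\zeta_z .
$$
As long as $|\zeta_r|\le2$, (10) and Gronwall's inequality give $|\zeta_z|\lesssim aT/L^2=\rho/L\le\kappa a$. Using (11), $|\partial_r\bar u_z|\lesssim a$ and $|x(t)-x_0|\lesssim\rho$, we then find
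$$
\dot\zeta_r=-g(t)\zeta_r+O(a\rho/L),\qquad g(t)=\partial_ru_r^1(t,x_0).
$$
The error integrates to $O(\rho^2)=O(\kappa a)$. Also,
$$
\int_0^tg=\big(\partial_r(\Lambda^{-1}\sin(t\Lambda)\bar u_0)_r\big)(x_0)=O(a/L)=O(\kappa a).
$$
By continuity, $\zeta=(1,0)+O(\kappa a)$ on $[0,T]$.

Put $\gamma=\sqrt3\,a/8$ and choose
$$
\xi=\tfrac12\zeta+\tfrac{\sqrt3}2\mathbf n=\big(\tfrac12-4\gamma\sin t,\ \tfrac{\sqrt3}2\big)+O(\kappa a). \tag{13}
$$
Then $\Lambda(\xi)\approx1/2$, which is half the frequency of the background.

**Step 3: parametric resonance.** Let $\nu=(-\xi_z,\xi_r)/|\xi|$ and write $A=\alpha\nu$. Then (4) becomes
$$
\dot\alpha=-(J\nu\cdot\nu)\alpha+\nu_z\beta,\qquad \dot\beta=-(\nu\cdot\mathbf n)\alpha .
$$
By (12) and (13), up to errors $O(\kappa a)$, we have $|\xi|^{-1}=1+2\gamma\sin t$ and
$$
J\nu\cdot\nu=-2\gamma\cos t,\qquad \nu_z=\tfrac12-3\gamma\sin t,\qquad \nu\cdot\mathbf n=\tfrac12+\gamma\sin t .
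$$
Hence $w=e^{it/2}(\alpha+i\beta)$ satisfies
$$
\dot w=\gamma e^{it}w+\gamma\big(\tfrac32-\tfrac12e^{2it}\big)w^*+O(\kappa a|w|),
$$
where the star denotes complex conjugation. The substitution $v=(1+i\gamma e^{it})w-\frac i4\gamma e^{2it}w^*$ removes the oscillating terms:
$$
\dot v=\tfrac32\gamma v^*+O(\kappa a|v|).
$$
Now fix $\kappa$ so small that
$$
\frac d{dt}\operatorname{Re}(v^2)=\big(3\gamma+O(\kappa a)\big)|v|^2\ge2\gamma|v|^2\ge2\gamma\operatorname{Re}(v^2).
$$
With $w(0)=1$ this gives $|w(T)|\ge(1-O(a))e^{\gamma T}$. Since $|\xi|=1+O(a)$ and $\gamma T=\sqrt3\,\ell/8>\ell/5$, the proposition follows. ∎

### End of the proofs of Theorems 1 and 3

Take $\ell=30\log K$, so that $G\ge K^6/2\ge16K$. We have
$$
\|\bar u_0\|_{H^s}\le C_3\,aL^{1/2}=C_3\,\kappa^{-1/4}\ell^{1/2}a^{3/4}.
$$
Choose $a$ so that the right side equals $\varepsilon/2$. Then $a\sim\varepsilon^{4/3}\ell^{-2/3}$. For small $\varepsilon$ we have $a\le\varepsilon$, so $K\le\varepsilon^{-2}$ implies $\ell\le60\log(1/a)$.

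Apply Proposition 7, and then Lemma 6 with $\eta=\varepsilon/4$. For large $\lambda$ we obtain a smooth solution with
$$
\|U_0\|_{H^s}\le\varepsilon,\qquad \|U(T)\|_{H^s}>K\varepsilon,\qquad T=\ell/a\sim\varepsilon^{-4/3}(\log K)^{5/3}.
$$
For $d=2$ this is Theorem 3(a). For $d=3$ the datum is axisymmetric without swirl. Its vorticity is then parallel to $e_\phi$, while $\nabla B_0$ is orthogonal to $e_\phi$. So $q_0=0$, and Theorem 1 is proved.

For Theorem 3(b), note that $\widehat{\bar u_0}=aL\,\widehat f(\xi_h)\widehat h(L\xi_z)\,(-\xi_z/\xi_h,1)$. Hence
$$
\|\bar u_0\|_{H^s}+\|\bar u_0\|_{(N)}\le C_4\,aL=C_4\,\ell\sqrt{a/\kappa}.
$$
This time choose $a\sim\varepsilon^2\ell^{-2}$ so that the right side equals $\varepsilon/2$. Then $T\sim\varepsilon^{-2}(\log K)^3$. The phase $S_0$ is linear when $d=2$, so $\|W_0^\lambda\|_{(N)}\lesssim\lambda^{N+5-s}\to0$. The same argument concludes. ∎

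### Comparison with the norms of [JW]

Besides a Sobolev bound, [JW] assume bounds on $g=(x\cdot\nabla)^jZ_\pm$. Here $Z_\pm$ are smooth zero-homogeneous multipliers applied to $U_0$, and $j$ is much smaller than the Sobolev index. The norms are $L^2$ and
$$
\sup_{k,p}2^{4k^+-k^-/2-p/2}\|P_{k,p}g\|_2,\qquad \sup_{k,\ l+p\ge0}2^{4k^++(1+\beta_0)l+(1/2+\beta_0)p}\|P_{k,p}R_lg\|_2 .
$$
In these formulas $k^+=\max(k,0)$, $k^-=\min(k,0)$, and $\beta_0>0$ is small. With $\vartheta$ the polar angle of $\xi$, the operator $P_{k,p}$ localizes to $|\xi|\sim2^k$, $|\sin\vartheta|\sim2^p$, and $R_l$ localizes to angular frequency $2^l$.

Let $\|U_0\|_{(N)}\le1$ and $j\le N-2$. Since $\sin\vartheta\,\partial_\vartheta=\cos\vartheta\,\xi_z\partial_{\xi_z}-\sin\vartheta\,\xi_z\partial_{\xi_h}$, we have
$$
|\sin\vartheta|^i\,|\partial_\vartheta^i\widehat g|\lesssim\langle\xi\rangle^{-5},\qquad i\le2 .
$$
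Thus $\|g\|_2\lesssim1$ and $\|P_{k,p}g\|_2\lesssim2^{k-5k^++p/2}$. For $P_{k,p}R_lg$ we gain a further factor $2^{-2(l+p)}$, using two angular derivatives where $|\sin\vartheta|\sim2^p$ and the decay of the kernel of $R_l$ elsewhere. So $\|\cdot\|_{(N)}$ dominates all these norms.

The data in Theorem 3(b) therefore belong to the class of [JW]. Their shape depends on $\varepsilon$, and we make no claim about $\varepsilon$ times a fixed profile.
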